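\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\low}{\mathrm{low}}

\begin{document}

\title{Skein valued cluster algebras}
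\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a collection of curves on a surface we attach a subalgebra of the HOMFLYPT skein, and show that it is
invariant under mutation: skein-valued cluster transformations satisfy the Laurent phenomenon.
We also show that an identity between products of skein dilogarithms along sequences of mutations holds
as soon as its $U(1)$ specialization does.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A {\em cluster transformation} is a birational map of tori whose quantization is conjugation by a
quantum dilogarithm \cite{FG}. Most uses of these maps rest on two theorems. One is the Laurent
phenomenon \cite{FZ, BFZ, BZ}: a function which is regular on one torus and on its immediate neighbors
stays regular after any number of further mutations. Such functions make up the (upper) cluster algebra.
The other is the wall crossing formula \cite{KS, Keller, Nagao}: the product of dilogarithms along a sequence of
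mutations depends only on where the sequence ends.

When the torus parameterizes rank one local systems on a surface, its quantization is the $U(1)$
specialization of a much larger algebra, the HOMFLYPT skein of the surface. All-genus counts of holomorphic
curves with Lagrangian boundary take their values in HOMFLYPT skeins \cite{SOB}. For the Legendrian surfaces
associated to cubic planar graphs \cite{TZ}, Schrader, Shen, and Zaslow used quantum cluster algebra to predict the
$U(1)$ part of these counts \cite{SSZ}. Scharitzer and Shende then derived the operator equations which
hold in the full skein, and asked for a skein-valued cluster algebra with which to solve them \cite{SS}.

Part of such a theory is known. A single mutation is conjugation by a skein dilogarithm, the
series which counts multiple covers of a holomorphic disk \cite{unknot}; this was shown geometrically in \cite{SS2}
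and algebraically in \cite{HSZ}. The pentagon relation for these series was conjectured in \cite{HSZ}, where it is
checked on the closed torus and in each finite rank, and was proven by Hu \cite{Hu} and Nakamura \cite{Nakamura}.
Ekholm, Longhi, Park, and Shende derive from curve counting a wall crossing formula for branched covers of
surfaces \cite{ELPS}. To our knowledge, no Laurent phenomenon has been established in the skein, so that
there have been cluster transformations but no cluster algebra.

The classical limit has its own history. It is a cluster transformation in noncommuting variables, which
Shende, Treumann, and Williams define for configurations of curves on surfaces \cite{STW}; see also \cite{GK}.
The Laurent phenomenon for two noncommuting variables was conjectured by Kontsevich and proven in
\cite{Usnich, BR1}, and the case of triangulated surfaces is treated in \cite{BR2}.

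\vspace{2mm}

In this article we prove both theorems in the HOMFLYPT skein. A seed is a collection of simple closed curves
on a surface with boundary. One may mutate at a curve if, for each other curve, its intersections with that curve all have
the same sign. We associate to a seed the algebra of those skein elements whose conjugate by the dilogarithm of each of its
curves is a finite sum.

Theorem \ref{laurent} says that mutation carries this algebra isomorphically to the algebra
of the mutated seed. Theorem \ref{enough} says that the algebra is large: for an acyclic seed, every skein element is the
leading term of one of its elements. Theorem \ref{wall crossing} says that two sequences of mutations give the same product of skein
dilogarithms whenever they give the same product of ordinary quantum dilogarithms, and in particular whenever they have
the same endpoint in the ordinary cluster algebra. The proof does not use the pentagon relation, which is recovered as the
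first example. (For general quivers, squares and pentagons do not generate all relations among mutations \cite{KY}.)

The results apply to flips of cubic planar graphs. They apply to arbitrary sequences of mutations for the seeds of positive
braids, and, by Proposition \ref{acyclic}, for a seed realizing any given acyclic quiver. In the classical limit we obtain a noncommutative
Laurent phenomenon for all of these.

\vspace{2mm}

Let us indicate the method. Conjugation by a dilogarithm multiplies each strand crossing its curve by $(1+L)^{\pm 1}$, where $L$ winds
the strand once along the curve. The Laurent phenomenon follows from this once we know that the expansions of the result in $L$ and in $L^{-1}$
describe the same element. We check this in the $GL_N$ skein for every $N$, where determinants are available to clear denominators.
The determinants also serve as cluster variables. Their Newton polytopes are $N$ times the ordinary ones, so a relation which holds
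for $N=1$ holds for all $N$.

Several ingredients have precedents. Our algebra is modeled on the upper bound of \cite{BFZ}, and Lemma \ref{transport}
on the geometric proof of the Laurent phenomenon in \cite{GHK}. Passage to finite rank is used in \cite{HSZ}, and the two signed forms
of a mutation are used as in \cite{Keller, KN}.

We do not prove positivity, or construct a canonical basis. On closed surfaces our arguments apply only in finite rank, although any identity
proven on a subsurface of course persists.

\vspace{4mm}

\section{Mutation of curves, formulated in the skein} \label{sec: mutation}

Fix a compact connected oriented surface $\Sigma$ with nonempty boundary. We write $s = q^{1/2}$ and $\{m\} = s^m - s^{-m}$,
and work over the ring obtained from $\Q[a^{\pm 1}, s^{\pm 1}]$ by inverting all $\{m\}$, $m>0$. The HOMFLYPT skein $Sk(\Sigma)$
is spanned by framed oriented links in $\Sigma \times \R$, modulo the relations
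$$K_+ - K_- = \{1\} K_0, \qquad \mbox{positive curl} = a, \qquad \bigcirc = (a - a^{-1})/\{1\}.$$
It is graded by $H_1(\Sigma)$, and the product $xx'$ places $x$ above $x'$.

A {\em curve} is an isotopy class of oriented noncontractible simple closed curves in $\Sigma$, framed by the surface. We write
$\bar\gamma$ for the reverse of $\gamma$. An intersection of $\gamma$ with the projection of a link $x$ is {\em positive} if it becomes
a positive crossing when $\gamma$ is placed on top, and $\langle \gamma, x \rangle$ is the signed count of intersections.

The closed braids running positively along an annulus span a copy of the ring of symmetric functions, in which the elementary
function $e_j$ is the closure of the antisymmetrizer on $j$ strands \cite{AM, Morton}. Let $P_m$ be the power sums, and put
$$e(u) = \sum_{j \ge 0} e_j u^j = \exp \sum_{m > 0} \frac{(-1)^{m-1}}{m} P_m u^m, \qquad \qquad
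E(u) = \exp \sum_{m>0} \frac{(-1)^{m-1}}{m \{m\}} P_m u^m.$$
Up to normalization, $E$ is the skein dilogarithm of \cite{unknot, HSZ, SS2}. Comparing logarithms,
\begin{equation} \label{difference}
E(qu) = e(su) E(u).
\end{equation}
We write $e_\gamma(u)$ and $E_\gamma(u)$ for these series inserted along a curve $\gamma$.

We will use the following formula of Morton \cite{Morton}. Take a strand crossing an annulus radially, and a copy of $P_m$ along the
core. The picture in which they cross positively, minus the picture in which they cross negatively, is equal to $\{m\}$ times the
strand alone, made to spiral $m$ times in the direction of the core.

Given a curve $\gamma$ and a link $x$, isotope $x$ so that above an annular neighborhood of $\gamma$ it consists of $r$ radial strands at $r$
different heights. Number them from the top, and let $\epsilon_i = \pm 1$ be the sign of the intersection of $\gamma$ with the $i$th.
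Let $\varphi(L_1^{m_1} \cdots L_r^{m_r})$ be the link obtained by making the $i$th strand spiral $m_i$ times along $\gamma$, at its
own height. We extend $\varphi$ linearly to Laurent polynomials in commuting variables $L_i$.

\begin{lemma} \label{strand}
Lowering a copy of $E_\gamma(u)$, or of $e_\gamma(u)$, from just above the $i$th strand to just below it has the effect of multiplying
the argument of $\varphi$ by
$$(1+uL_i)^{-\epsilon_i}, \qquad \mbox{respectively} \qquad \left( \frac{1+s^{-1}uL_i}{1+suL_i} \right)^{\epsilon_i}.$$
In particular,
$$E_\gamma(u) \, x \, E_\gamma(u)^{-1} = \varphi \Big( \prod_i (1+uL_i)^{\epsilon_i} \Big).$$
\end{lemma}
\begin{proof}
By Morton's formula, inserting $P_m$ just below the strand is the same as inserting it just above and subtracting $\epsilon_i \{m\} L_i^m$.
These insertions and spirals all commute, since they can be placed in disjoint parts of the thickened annulus. Now exponentiate.
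\end{proof}

The Dehn twist along $\gamma$, with the appropriate handedness, is $\tau_\gamma(x) = \varphi(\prod L_i^{\epsilon_i})$.

\vspace{2mm}

To have convergent products, we adjoin central variables, as one does for cluster algebras with principal coefficients.
Let
$$\bA = Sk(\Sigma)[t_1^{\pm 1}, \ldots, t_n^{\pm 1}],$$
graded by $H_1(\Sigma) \oplus \Z^n$. A {\em weighted curve} is a pair $X = (\gamma, c)$ with $0 \ne c \in \Z^n$.
Its degree is $v_X = ([\gamma], c)$ and its reverse is $\bar X = (\bar \gamma, -c)$. We put $E(X) = E_\gamma(t^c)$.
Products involving $E(X)$ are computed in the ring of sums whose degrees lie in $F + \N v_X$ for some finite set $F$. We do the same for several weighted
curves whose weights lie in an open half space. A sum is {\em finite} if it lies in $\bA$. Put
$$\Ad_X(w) = E(X) \, w \, E(X)^{-1}, \qquad \qquad U_X = \{ w \in \bA \, : \, \Ad_X(w) \mbox{ is finite} \}.$$
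Then $U_X$ is a subalgebra. By Lemma \ref{strand}, it contains every link which meets $\gamma$ only positively.

Let $\tau_X$ be the automorphism of $\bA$ which fixes the $t_i$ and sends a link $x$ to $t^{\langle \gamma, x \rangle c} \, \tau_\gamma(x)$.
It is equal to $\tau_{\bar X}$, and it fixes $E(X)$ and $E(\bar X)$. It acts on weighted curves by
$\tau_X(\gamma', c') = (\tau_\gamma \gamma', c' + \langle \gamma, \gamma' \rangle c)$, and carries $E(X')$ to $E(\tau_X X')$, hence $U_{X'}$ to $U_{\tau_X X'}$.

\begin{definition} \label{def: seed}
A {\em seed} is a tuple $\bX = (X_1, \ldots, X_n)$ of weighted curves $X_i = (\gamma_i, c_i)$ whose weights form a basis of $\Z^n$.
Its {\em skein-valued cluster algebra} is
$$U(\bX) = U_{X_1} \cap \cdots \cap U_{X_n}.$$
\end{definition}

We write $b_{ij} = \langle \gamma_i, \gamma_j \rangle$. Two curves are {\em coherent} if they have representatives all of whose intersections
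have the same sign; this includes disjoint curves.

\begin{definition} \label{def: mutation}
An index $k$ is {\em mutable} if $\gamma_k$ is coherent with every $\gamma_j$. In this case, for $\epsilon = \pm 1$, the seed
$\mu_k^\epsilon \bX$ is obtained by replacing $X_k$ with $\bar X_k$, and $X_j$ with $\tau_{X_k}^{\epsilon}(X_j)$ for those $j$ such that
$\epsilon b_{kj} > 0$. The accompanying cluster transformations are
$$\Phi_k^+ = \Ad_{X_k}, \qquad \qquad \Phi_k^- = \Ad_{\bar X_k}^{-1}.$$
A sequence of indices is {\em allowed} if each is mutable when its turn comes.
\end{definition}

On curves, this is the mutation of \cite{STW}. We have $\mu_k^+ \bX = \tau_{X_k}(\mu_k^- \bX)$, so whether a sequence is allowed does not depend on the signs.
The index $k$ remains mutable after mutation at $k$, and mutating again with the opposite sign undoes both the change of seed and the transformation.

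\begin{example} \label{examples}
On the torus with one boundary component, any two curves are coherent, so every sequence is allowed for every seed.
Casals and Gao show that the curve configuration associated to a positive braid remains coherent, up to isotopy, after any sequence of mutations \cite{CG}.

For a cubic planar graph without loops, take the Legendrian surface of \cite{TZ}, with a disk removed from each of the two sheets over each face.
The preimages of the edges are curves, which meet once above each common vertex. An edge which is not parallel to another edge is thus
mutable, and mutation is the flip of the graph \cite{HSZ, SS2}.
\end{example}

Suppose now that the initial weights are the standard basis, and let $\bk = (k_1, \ldots, k_p)$ be allowed. At each step, choose the sign
$\epsilon$ for which $\epsilon c_k \in \N^n$. There is such a sign: the matrix $(b_{ij})$ changes by the usual rule, and the weights change by
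$$c_k' = -c_k, \qquad c_j' = c_j + \max(\epsilon b_{kj}, 0) \, c_k,$$
so inductively they are the usual $c$-vectors \cite{NZ}, and these are sign coherent \cite{DWZ}.
Let $\epsilon_l$ be the sign at step $l$, and let $Y_l$ be the weighted curve mutated at that step if $\epsilon_l = 1$, and its reverse otherwise. The
composite cluster transformation is conjugation by
\begin{equation} \label{product}
G_\bk = E(Y_p)^{\epsilon_p} \cdots E(Y_1)^{\epsilon_1} \in Sk(\Sigma)[[t_1, \ldots, t_n]].
\end{equation}
We call $\bk$ {\em reddening} if the final weights are the negatives of the standard basis vectors, in some order.

\section{Finite rank and the expansion at infinity} \label{sec: finite rank}

Since $1+uL = uL(1+u^{-1}L^{-1})$, Lemma \ref{strand} suggests that $\Ad_X = \Ad_{\bar X}^{-1} \tau_X$. However, the two sides take values in
opposite completions. In this section we show that they agree whenever one of them is finite.

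Let $Sk_N(\Sigma)$ be the skein algebra of the ribbon category of representations of $U_q(\mathfrak{gl}_N)$, over $\Q(s)$. It is spanned by links colored by the vector
representation, and receives a graded homomorphism from $Sk(\Sigma)$ with $a \mapsto s^N$. For $N=1$ it is the linking skein: the quantum torus with
$[\alpha][\beta] = s^{\langle \alpha, \beta \rangle}[\alpha + \beta]$, in which each curve goes to its homology class; see \cite[Sec. 2]{SS}.

We recall two further facts. First, $e_j$ becomes the core colored by the $j$th exterior power \cite{AM}. So $e_j = 0$ for $j > N$, the element $e_N$ is
invertible, and
\begin{equation} \label{duality}
e_{\bar \gamma}(u^{-1}) = u^{-N} e_N(\gamma)^{-1} \, e_\gamma(u).
\end{equation}
Second, as $\Sigma$ has boundary, $Sk_N(\Sigma)$ is a flat deformation of the ring of invariant functions on $\Hom(\pi_1 \Sigma, GL_N)$ \cite{AGS, BBJ, Cooke}.
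Thus if a $\Q[s^{\pm 1}]$-linear combination of links vanishes in $Sk_N(\Sigma)$, then so does the function obtained by setting $s=1$ and replacing each link with the
product of the traces of its components.

\begin{lemma} \label{separation}
An element of $Sk(\Sigma)$ which vanishes in every $Sk_N(\Sigma)$ is zero.
\end{lemma}
\begin{proof}
The module $Sk(\Sigma)$ is spanned by a set of links $K_b$, one for each finite multiset $b$ of nontrivial conjugacy classes in $\pi_1 \Sigma$ \cite{Przytycki, Turaev}.
Write our element as a finite sum $\sum r_b(a,s) K_b$, and let $g_1, \ldots, g_p$ be the conjugacy classes which appear.

Free groups are conjugacy separable, so the $g_i$ remain distinct and nontrivial in some finite quotient $H$. The vectors $(\chi(g_i))_i$, for $\chi$ a
virtual character of $H$ of dimension zero, form a subgroup of $\C^p$ which spans it, and so is Zariski dense. Finitely many such $\chi$ therefore witness the linear
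independence of the monomials in traces associated to our $K_b$. Adding a multiple of the regular character does not change the $\chi(g_i)$. We conclude that
these monomials are linearly independent functions on $\Hom(\pi_1\Sigma, GL_N)$ whenever $N$ is a large multiple of $|H|$.

For such $N$, the $K_b$ are independent in $Sk_N(\Sigma)$, since a relation could be rescaled to remain nontrivial at $s = 1$. So $r_b(s^N, s) = 0$ for infinitely many $N$,
and $r_b = 0$.
\end{proof}

Fix $N$, a curve $\gamma$, and a link $x$, with $\varphi$ and $\epsilon_i$ as before. The ring $C = \Q(s)[e_1, \ldots, e_{N-1}, e_N^{\pm 1}]$ acts on
$Sk_N(\Sigma)$ by left multiplication along $\gamma$, and we extend $\varphi$ to a $C$-linear map on $C[L_1^{\pm 1}, \ldots, L_r^{\pm 1}]$. Define series
$e^{(k)}(u)$ by $e^{(0)} = e$ and
\begin{equation} \label{levels}
e^{(k)}(u) \, (1 + s^{\epsilon_k} u L_k) = e^{(k-1)}(u) \, (1 + s^{-\epsilon_k} u L_k).
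\end{equation}
By Lemma \ref{strand}, multiplying by $e^{(k)}(u)$ inserts $e(u)$ just below the $k$th strand. So $\varphi$ factors through the quotient ring $B$ in which
every $e^{(k)}(u)$ is a polynomial of degree at most $N$. The coefficient of $u^{N+1}$ in \eqref{levels} gives $e^{(k)}_N = q^{-\epsilon_k} e^{(k-1)}_N$, whence
\begin{equation} \label{determinant}
e_N(\gamma) \, x = q^{\langle \gamma, x \rangle} \, x \, e_N(\gamma).
\end{equation}
Put
$$f(u) = \prod_{i=1}^r (1+uL_i)^{\epsilon_i}, \qquad \qquad D_d(u) = \prod_{j=1}^d e(s^{2j-1}u).$$
The numerator and denominator of $f$, and the polynomial $D_d$, have invertible lowest and highest coefficients. So they can be inverted both in series in $u$ and in series in $u^{-1}$.

\begin{lemma} \label{denominators}
If at most $d$ of the $\epsilon_i$ are negative, then $D_d(u) f(u)$ is a polynomial in $B[u]$.
\end{lemma}
\begin{proof}
Define $D^{(k)}_d$ using $e^{(k)}$ in place of $e$. By \eqref{levels}, the product telescopes:
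\begin{equation} \label{telescope}
D_d^{(k-1)}(u) \, (1+uL_k)^{\epsilon_k} = D_d^{(k)}(u) \, (1+q^d u L_k)^{\epsilon_k}.
\end{equation}
If $\epsilon_k = 1$, this is a polynomial multiple of $D_d^{(k)}$. If $\epsilon_k = -1$, we put $u = -sL_k^{-1}$ in \eqref{levels} and find that
$1+uL_k$ divides $e^{(k-1)}(su)$. Using \eqref{telescope} for $d-1$, we then see that
$$\frac{D_d^{(k-1)}(u)}{1+uL_k} = \frac{e^{(k-1)}(sq^{d-1}u)}{1+q^{d-1}uL_k} \, D_{d-1}^{(k)}(u)$$
is a polynomial multiple of $D^{(k)}_{d-1}$. Apply this for $k = 1, \ldots, r$ in turn.
\end{proof}

In finite rank we enlarge the algebra once more. Let $\bA_N$ be generated over $Sk_N(\Sigma)$ by $t^c$ and $y^m$, for $c, m \in \Z^n$. These commute with the skein, the $t^c$
multiply as Laurent monomials, as do the $y^m$, and
$$t^c y^m = q^{m \cdot c} \, y^m t^c.$$
We grade $\bA_N$ by $\mathsf{L} = H_1(\Sigma) \oplus \Z^n \oplus \Z^n$, giving $x t^c y^m$ the degree $([x], c, Nm)$. Note the factor of $N$.
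The definitions of $\Ad_X$, $U_X$ and $U(\bX)$ make sense in $\bA_N$; we write $U_N(\bX)$ for the last.

Let $X = (\gamma, c)$, and abbreviate $u = t^c$ and $d = m \cdot c$. By \eqref{difference} and Lemma \ref{strand},
\begin{equation} \label{conjugate}
\Ad_X(y^m x) = \rho_d(u) \, \varphi\big(f(q^{-d}u)\big) \, y^m, \qquad
\rho_d(u) = \frac{E(u)}{E(q^{-d}u)} = \begin{cases} D_d(q^{-d}u) & d \ge 0, \\ D_{-d}(u)^{-1} & d \le 0. \end{cases}
\end{equation}
In particular, by Lemma \ref{denominators},
\begin{equation} \label{clearing}
y^m x \in U_X \qquad \mbox{if $\gamma$ has at most $m \cdot c$ negative intersections with $x$.}
\end{equation}
We extend $\tau_X$ to $\bA_N$ by
$$\tau_X(y^m) = s^{-Nd^2} \big(u^N e_N(\gamma)\big)^d \, y^m.$$
This is multiplicative in $m$, and respects the relation with $t$. By \eqref{determinant} it commutes with $\tau_X(x)$ for each link $x$. So $\tau_X$ is an automorphism.
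It acts on degrees by
\begin{equation} \label{transvection}
(h, c', m') \mapsto (h, c', m') + \big(\langle \gamma, h \rangle + c \cdot m'\big) \, v_X,
\end{equation}
a formula which does not involve $N$.

\begin{proposition} \label{reflection}
Let $w$ be an element of $\bA$ or of $\bA_N$. If either of $\Ad_X(w)$ and $\Ad_{\bar X}^{-1} \tau_X(w)$ is finite, then they are equal.
\end{proposition}
\begin{proof}
Consider first $\bA_N$. Reversing $\gamma$ changes $\epsilon_i$ to $-\epsilon_i$ and $L_i$ to $L_i^{-1}$. So for a link $x$,
$$\Ad_{\bar X}^{-1} \tau_X (x) = \varphi\Big(\prod_i (uL_i)^{\epsilon_i} (1+u^{-1}L_i^{-1})^{\epsilon_i}\Big),$$
which is $\varphi$ applied to the expansion of $f$ in $u^{-1}$. For $d \ge 0$, Equations \eqref{difference} and \eqref{duality} give
$$\Ad_{\bar X}^{-1} \tau_X(y^m) = s^{-Nd^2} \big(u^N e_N(\gamma)\big)^d \prod_{j=1}^d e_{\bar\gamma}(s^{2j-1}u^{-1}) \; y^m = \rho_d(u) \, y^m,$$
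and the case $d<0$ follows by taking inverses. Thus $\Ad_{\bar X}^{-1}\tau_X(y^m x)$ is again given by the right hand side of \eqref{conjugate}, now expanded in $u^{-1}$.

By Lemma \ref{denominators}, there is a product $D$ of polynomials $e_\gamma(s^j u)$ which clears the denominators of \eqref{conjugate}. Multiplying these together over the terms of $w$,
we obtain such a $D$ with
$$D \cdot \Ad_X(w) = D \cdot \Ad_{\bar X}^{-1}\tau_X(w) \in \bA_N.$$
As $D$ is invertible in both completions, the claim follows.

For $w \in \bA$, subtract the finite sum from the other one. Each coefficient of the difference vanishes in every finite rank, so vanishes by Lemma \ref{separation}.
\end{proof}

\section{The Laurent phenomenon} \label{sec: laurent}

In this section, we work in either $\bA$ or $\bA_N$.

\begin{lemma} \label{transport}
Let $X = (\gamma, c)$ and $X' = (\gamma', c')$ have linearly independent weights, and suppose every intersection of $\gam␣ma$ with $\gamma'$ is positive.
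Let $w$ and $w' = \Ad_{X'}^{\pm 1}(w)$ both be finite. Then $w \in U_X$ if and only if $w' \in U_X$.
\end{lemma}
\begin{proof}
Choose a linear functional $\lambda$ on weights with $\lambda(c) = 0$ and $\lambda(c') = 1$, and call the value of $\lambda$ on a term its level. The coefficients of $E(X')$
are combinations of closed braids along $\gamma'$, which meet $\gamma$ only positively. By Lemma \ref{strand}, the series $Z = \Ad_X(E(X'))$ and its inverse therefore have finitely many terms
at each level, and none at negative levels. We have
$$\Ad_X(w') = Z^{\pm 1} \, \Ad_X(w) \, Z^{\mp 1}.$$
If $w \in U_X$, the right hand side has finitely many terms at each level. The left hand side occupies finitely many levels, because $w'$ is finite and $\Ad_X$ preserves levels.
So $w' \in U_X$. The converse is symmetric.
\end{proof}

\begin{theorem} \label{laurent}
Let $\bX$ be a seed, $k$ a mutable index, and $\epsilon = \pm 1$. The cluster transformation $\Phi_k^\epsilon$ restricts to isomorphisms of algebras
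$$U(\bX) \xrightarrow{\sim} U(\mu_k^\epsilon \bX), \qquad \qquad U_N(\bX) \xrightarrow{\sim} U_N(\mu_k^\epsilon \bX).$$
In particular, an element of $U(\bX)$ remains a finite sum of links after any allowed sequence of mutations.
\end{theorem}
\begin{proof}
It suffices to treat $\epsilon = 1$, as the other sign gives the inverse operation. Write $\tau = \tau_{X_k}$.

If $w \in U_{X_k}$ and $w' = \Ad_{X_k}(w)$, then by Proposition \ref{reflection} we have $\Ad_{\bar X_k}(w') = \tau(w)$, so $w' \in U_{\bar X_k}$. Conversely, given $w' \in U_{\bar X_k}$,
define $w$ by this equation; then Proposition \ref{reflection} gives $\Ad_{X_k}(w) = w'$. Thus $\Ad_{X_k}$ is an isomorphism $U_{X_k} \to U_{\bar X_k}$.

Fix $w$ and $w'$ so related, and $j \ne k$. If $b_{kj} \le 0$, then by coherence $\gamma_j$ meets $\gamma_k$ only positively. By Lemma \ref{transport}, $w \in U_{X_j}$ if and only if
$w' \in U_{X_j}$.

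If $b_{kj} > 0$, then $\gamma_j$ meets $\bar\gamma_k$ only positively. Since $\tau$ fixes $E(\bar X_k)$, we have $\tau^{-1}(w') = \Ad_{\bar X_k}^{-1}(w)$. By Lemma \ref{transport}, $w \in U_{X_j}$
if and only if $\tau^{-1}(w') \in U_{X_j}$, that is, if and only if $w' \in U_{\tau X_j}$.
\end{proof}

\begin{corollary} \label{knots}
Let $K$ be a knot which meets each curve of a seed only positively. Its image under any allowed sequence of cluster transformations is a finite
$\Z[t_1^{\pm 1}, \ldots, t_n^{\pm 1}]$-linear combination of knots.
\end{corollary}
\begin{proof}
We have $K \in U(\bX)$. By Lemma \ref{strand}, each step carries a combination of knots to a series whose coefficients are integer combinations of knots. By the theorem, all but finitely
many of these coefficients vanish.
\end{proof}

\begin{remark} \label{classical}
By the proof of Lemma \ref{separation}, an integer combination of knots which vanishes in the skein also vanishes as a combination of free homotopy classes. So Corollary \ref{knots} descends to
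loops, on which the formula of Lemma \ref{strand} is the noncommutative cluster transformation. Arcs with ends on $\partial \Sigma$ are included, by attaching a band to close them up.
Parallel copies of two curves which meet once give the setting of Kontsevich's conjecture \cite{Usnich, BR1}.
\end{remark}

\section{Enough mutations, and enough functions} \label{sec: enough}

Here we show that Theorem \ref{laurent} applies widely, and that the algebras it concerns are large.

Given a connected acyclic quiver, take an annulus for each vertex, and plumb two annuli once for each arrow between them, so that the cores meet positively in the direction of the arrow.
The cores, weighted by the standard basis, form a seed on the resulting surface.

\begin{proposition} \label{acyclic}
For this seed, every sequence of mutations is allowed.
\end{proposition}
\begin{proof}
We work over $\overline{\mathbb{F}}_2$ in the $\Z/2\Z$-graded derived Fukaya category $\mathcal{F}$ of closed exact curves in $\Sigma$. The $\gamma_i$ can be made exact, as their homology classes are independent.
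Choose the sign of the symplectic form so that $HF(\gamma_j, \gamma_i)$ is odd when $b_{ij} > 0$, and let $\mathcal{A}$ be the directed subcategory consisting of these morphisms and the units.
Every component of the complement of the curves meets $\partial \Sigma$, so there are no polygons, and $\mathcal{A}$ has no nontrivial products. Placing the morphisms in degree one identifies
twisted complexes over $\mathcal{A}$ with $D^b(\mathcal{H})$, where $\mathcal{H}$ is the category of representations of an acyclic quiver, and the $\gamma_i$ with the simple representations $S_i$.
We obtain an exact functor $\iota: D^b(\mathcal{H}) \to \mathcal{F}$. In terms of the Euler form,
\begin{equation} \label{euler}
b_{kj} = \chi(S_k, S_j) - \chi(S_j, S_k).
\end{equation}

We use the following known facts.
\begin{enumerate}
\item For two curves which are not isotopic, even after reversal, the dimension of $HF$ is the minimal number of intersections, and its Euler characteristic is the intersection number up to sign \cite{dSRS}.
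The twist functor of a curve and its inverse act on curves as the two Dehn twists \cite{Seidel-book}.
\item If $\Hom^*(T,S) = 0$, then $\Hom^*(S,T) \to HF(\iota S, \iota T)$ is an isomorphism. Indeed, the quotient by $\mathcal{A}$ of the full subcategory on the $\gamma_i$ is, as a bimodule, a shift of the dual of
$\mathcal{A}$ \cite{Seidel-I}.
\item \cite{KQ} A heart obtained from $\mathcal{H}$ by simple tilts has $n$ simple objects. For any two, one of $\Hom^*(S,T)$ and $\Hom^*(T,S)$ vanishes, and the other lies in a single positive degree.
The forward tilt at $S_k$ replaces $S_k$ with $S_k[1]$, and $S_j$ with the universal extension classified by $\Ext^1(S_j, S_k)$. The backward tilt replaces $S_k$ with $S_k[-1]$, and uses $\Ext^1(S_k, S_j)$.
If the heart lies between $\mathcal{H}$ and $\mathcal{H}[1]$, each simple lies in $\mathcal{H}$ or in $\mathcal{H}[1]$; tilting forward at one of the former, or backward at one of the latter, gives another such heart.
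\end{enumerate}

We claim that, when signs are chosen as in \eqref{product}, each seed consists of the images under $\iota$ of the simples $S_j$ of a heart between $\mathcal{H}$ and $\mathcal{H}[1]$, weighted by their classes in $K_0 = \Z^n$.
By (2) and (3), the Floer cohomology of any two curves in such a seed lies in a single parity, so by (1) they are coherent. Equation \eqref{euler} persists by bilinearity. It remains to see that the claim is preserved by mutation at $k$.

Suppose $S_k \in \mathcal{H}$, so that $\epsilon = 1$. As $\mathcal{H}$ is hereditary, morphisms between distinct simples have degree $1$ or $2$, and $\Ext^2(S_k, S_j) = 0$. So by \eqref{euler}, $\Ext^1(S_j, S_k)$ is nonzero exactly when
$b_{kj} > 0$, and then has dimension $b_{kj}$. In this case it is all of $HF(\gamma_j, \gamma_k)$, by (2), and so $\iota$ carries the universal extension to $\tau_{\gamma_k}^{\pm 1}(\gamma_j)$. The extension has class
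$[S_j] + b_{kj}[S_k]$. Comparing Euler characteristics of Floer cohomology with $\gamma_j$ shows that the exponent is $+1$. Thus the forward tilt realizes $\mu_k^+$.
If $S_k \in \mathcal{H}[1]$, then $\Ext^2(S_j, S_k) = 0$, and in the same way the backward tilt realizes $\mu_k^-$.
\end{proof}

The conclusion persists if $\Sigma$ is enlarged. Attaching a band across each annulus supplies a curve which meets that core once, positively, and misses the others. Corollary \ref{knots} applies to these curves, which play the
role of the initial cluster variables.

\begin{theorem} \label{enough}
Let $\bX$ be a seed whose weights are the standard basis.
\begin{enumerate}
\item Suppose that for $i<j$, every intersection of $\gamma_i$ with $\gamma_j$ is positive. Then each element of $Sk(\Sigma)$ is the constant term of an element of $U(\bX) \cap Sk(\Sigma)[t_1, \ldots, t_n]$.
\item Suppose $\bX$ has an allowed reddening sequence. Then for every $N$, each element of $Sk_N(\Sigma)$ is the constant term of an element of $U_N(\bX) \cap Sk_N(\Sigma)[t_1, \ldots, t_n]$.
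\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to treat a link $x$.

(1) Write $E_i = E(X_i)$. The product $E_1 \cdots E_n$ is a stack of decorated curves, with $\gamma_1$ on top, in which every crossing is positive. Thread $x$ through this stack, keeping its projection and its
self-crossings, so that all its crossings with the $\gamma_i$ are positive. Call the result $W$.

Let us lift $E_1$ past the strands of $x$ which lie above it. Each has intersection sign $-1$ with $\gamma_1$, so by Lemma \ref{strand} each is multiplied by $1+t_1L$. The new spirals run parallel to $\gamma_1$, above
the rest of the stack, so they too cross the other $\gamma_j$ positively. Thus $W$ is $E_1$ times a finite sum of links threaded positively through $E_2 \cdots E_n$. In the same way we may remove $E_n$ from the bottom.
Iterating, for each $k = 1, \ldots, n+1$ we find
$$W = E_1 \cdots E_{k-1} \, w_k \, E_k \cdots E_n$$
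with $w_k$ a polynomial in the $t_i$ with constant term $x$. Comparing these, $w_k = \Ad_{X_k}(w_{k+1})$. So $w_{j+1} \in U_{X_j}$. For $k > j$, Lemma \ref{transport} shows that $w_k \in U_{X_j}$ implies $w_{k+1} \in U_{X_j}$.
Hence $w_{n+1} \in U(\bX)$.

(2) By \eqref{clearing}, $y^m x \in U_N(\bX)$ when the entries of $m$ are large. Also by \eqref{clearing}, $y^{-m}$ lies in the algebra of the seed at the end of the reddening sequence $\bk$. By Theorem \ref{laurent},
$G_\bk^{-1} y^{-m} G_\bk \in U_N(\bX)$. This element has the form $F y^{-m}$, where $F$ is a polynomial in the $t_i$ with constant term $1$. Then $y^m x F y^{-m}$ is as desired.
\end{proof}

\section{Newton polytopes} \label{sec: newton}

The {\em Newton polytope} of a nonzero element of $\bA_N$ is the convex hull, in $\mathsf{L} \otimes \R$, of the degrees of its nonzero homogeneous components.

Fix an allowed sequence of mutations, with any signs, from a seed $\bX$ to a seed $\bX'$. Let $\Phi_N: U_N(\bX) \to U_N(\bX')$ be the isomorphism provided by Theorem \ref{laurent}.
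If $m \cdot c_i \ge 0$ for all weights $c_i$ of $\bX$, then $y^m \in U_N(\bX)$. For $N=1$ these are the cluster monomials of $\bX$.

\begin{proposition} \label{newton}
For such $m$, the Newton polytope of $\Phi_N(y^m)$ is $N$ times that of $\Phi_1(y^m)$.
\end{proposition}
\begin{proof}
For an injective homomorphism $\theta: \mathsf{L} \to \R$, let $\low_\theta(w)$ be the degree of the component of $w$ on which $\theta$ is least. The vertices of the Newton polytope are the $\low_\theta(w)$.

Consider one step $w \mapsto w'$, at the weighted curve $X$. Both $w$ and $w'$ are finite, so Proposition \ref{reflection} provides two expressions for $w'$:
$$w' = \tau_X^{i} \, \Ad_X(w) = \tau_X^{i+1} \, \Ad_{\bar X}^{-1}(w),$$
where $i = 0$ for the sign $+1$, and $i=-1$ for the sign $-1$. Now $\Ad_X$ alters a homogeneous element only by terms whose degree is greater by a positive multiple of $v_X$, and $\Ad_{\bar X}^{-1}$ only by terms whose degree is less
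by such a multiple. We use the first expression if $\theta(v_X)>0$, and the second if $\theta(v_X) < 0$. Since $\tau_X$ fixes $v_X$, in either case
$$\low_\theta(w') = T \, \low_{\theta \circ T}(w),$$
where $T$ is a power of the map \eqref{transvection}, with exponent determined by the sign of the mutation and the sign of $\theta(v_X)$.

Working backward from the last step, we find an automorphism $T_\theta$ of $\mathsf{L}$ which does not depend on $N$, and satisfies $\low_\theta(\Phi_N(w)) = T_\theta \, \low_{\theta \circ T_\theta}(w)$ for all nonzero $w \in U_N(\bX)$.
As $y^m$ is homogeneous of degree $(0,0,Nm)$, we conclude that $\low_\theta(\Phi_N(y^m)) = N \cdot T_\theta(0,0,m)$.
\end{proof}

\section{Skein valued wall crossing} \label{sec: wall crossing}

The {\em support} of a power series in $t_1, \ldots, t_n$ is the set of $c \in \N^n$ for which the coefficient of $t^c$ is nonzero.

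\begin{theorem} \label{wall crossing}
Fix a seed whose weights are the standard basis. Let $\bk$ and $\bl$ be allowed sequences, and let
$$G = G_\bl \, G_\bk^{-1} \in Sk(\Sigma)[[t_1, \ldots, t_n]].$$
Then the support of $G$ lies in the convex cone generated by the support of its image in the linking skein. In particular, $G_\bk = G_\bl$ if and only if this is true in the linking skein.

If $\bk$ and $\bl$ end at seeds with the same weights, up to order, then $G_\bk = G_\bl$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the cone. By Lemma \ref{separation}, it suffices to show that for each $N$, the image of $G$ in rank $N$ is supported in $\sigma$.

Going backward along $\bk$ and then forward along $\bl$ is an allowed sequence of mutations, starting at the final seed of $\bk$. Its cluster transformation is conjugation by $G$. Let $m \in \Z^n$ pair nonnegatively with all weights of this starting
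seed. We have
$$G \, y^m \, G^{-1} = F_m(t) \, y^m, \qquad \qquad F_m(t) = G(t) \, G(q^{-m}t)^{-1},$$
where $q^{-m}t$ denotes $(q^{-m_1}t_1, \ldots, q^{-m_n}t_n)$. For $N=1$, the series $F_m$ is supported in $\sigma$, because $G$ is. By Proposition \ref{newton}, the same holds for every $N$.

Suppose that the support of $G$ in rank $N$ is not contained in $\sigma$, and let $c$ be an exponent outside $\sigma$ of least total degree. The weights form a basis, so we may choose $m$ as above with $m \cdot c \ne 0$.
Write $G_c$ and $F_{m,c}$ for coefficients. The coefficient of $t^c$ in $G(t) = F_m(t) \, G(q^{-m}t)$ gives
$$(1 - q^{-m \cdot c}) \, G_c = \sum_{c' \ne 0} q^{-m \cdot (c-c')} \, F_{m,c'} \, G_{c-c'}.$$
In a nonzero term on the right, $c' \in \sigma$, and $c - c' \in \sigma$ by minimality. This would force $c \in \sigma$. So the right hand side vanishes, and $G_c = 0$, a contradiction.

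For the last assertion, note that in the linking skein $E(Y_l)$ becomes the ordinary quantum dilogarithm of a monomial in the variables $t_i[\gamma_i]$, with exponent the corresponding $c$-vector made positive. For such products,
it is a theorem of Keller and Nagao that two sequences of mutations which end with the same $c$-vectors, up to order, give the same result \cite{Keller, Nagao}. (In the conventions of \cite{Keller}, one works in the opposite algebra.)
\end{proof}

\begin{example}
Let $\langle \gamma_1, \gamma_2 \rangle = 1$ on the torus with one boundary component, and let $\gamma_{12} = \tau_{\gamma_1}(\gamma_2)$. The sequences $(2,1)$ and $(1,2,1)$ are both reddening. The theorem gives
$$E_{\gamma_1}(t_1) \, E_{\gamma_2}(t_2) = E_{\gamma_2}(t_2) \, E_{\gamma_{12}}(t_1t_2) \, E_{\gamma_1}(t_1),$$
which is the pentagon relation of \cite{HSZ, Hu, Nakamura}.
\end{example}

\begin{corollary}
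If a seed has allowed reddening sequences, they all give the same product of skein dilogarithms. This product lifts the quantum Donaldson--Thomas invariant of \cite{Keller} to the HOMFLYPT skein.
\end{corollary}
\begin{proof}
The final weights of any two reddening sequences agree up to order.
\end{proof}

\begin{corollary}
Suppose every sequence of mutations of the initial seed is allowed, and choose signs as in \eqref{product}. Then two seeds with the same weights have the same curves. So the exchange graph of skein-valued seeds is that of the ordinary cluster algebra
with principal coefficients.
\end{corollary}
\begin{proof}
Let $\bk$ and $\bl$ end at the two seeds, and let $(\gamma, c)$ and $(\gamma', c)$ be members of them with the same weight. The weights determine the homology classes of the curves, hence the matrix $(b_{ij})$. So if we extend $\bk$ by mutation at $\gamma$ and $\bl$ by mutation at $\gamma'$, the final weights again agree.
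Applying Theorem \ref{wall crossing} before and after the extension, we find that the two new factors are equal. Their linear terms show that $\gamma = \gamma'$, or that $\bar\gamma = \bar\gamma'$, in $Sk(\Sigma)$. By Remark \ref{classical}, the curves are freely homotopic, hence isotopic.
\end{proof}

\begin{remark}
For cubic planar graphs, the curve counts of \cite{SS2} and the wave functions of \cite{HSZ} are obtained by applying products of skein dilogarithms to the empty link in a handlebody. Theorem \ref{wall crossing} gives identities among such products in the skein of the
boundary surface, so they hold in every filling at once. It would be interesting to know whether $U(\bX)$ has a basis of theta functions, and whether the coefficients in Corollary \ref{knots} can always be taken positive.
\end{remark}

\end{document}
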